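\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Comm}{\mathrm{Comm}}
\renewcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}

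\title{Measure equivalence rigidity of normal subgroups\\ of the handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a handlebody of genus $g\ge 6$. We prove that a normal subgroup of $\Mod(V)$ is superrigid for measure equivalence as soon as it contains a nontrivial element supported on one side of a separating disk, this side having genus less than $g/2$. The bound $g/2$ is optimal. We also give a version for subgroups that are not normal. Applications include the handlebody Torelli group and all terms of its Johnson filtration. The same results hold, with the same bound, in mapping class groups of closed surfaces.
\end{abstract}

\section*{Introduction}

Measure equivalence, introduced by Gromov \cite{Gro}, compares countable groups through their measure-preserving actions. A \emph{coupling} of $\Gamma$ and $\Lambda$ is a nonzero standard measure space with a measure-preserving action of $\Gamma\times\Lambda$, in which each factor acts freely with a fundamental domain of finite measure. Two groups are \emph{measure equivalent} if they have a coupling. A group $\Gamma$ is \emph{ME-superrigid} if every countable group measure equivalent to it is virtually isomorphic to it, i.e.\ commensurable to it up to finite kernels.

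Amenable groups are very far from having this property, by the theorem of Ornstein and Weiss \cite{OW}. Following Furman's work on higher rank lattices \cite{Fur}, Kida proved that mapping class groups of non-exceptional surfaces have it \cite{Kid}. Chifan and Kida obtained the same conclusion for most Torelli groups, Johnson kernels and surface braid groups \cite{CK}, and Guirardel and Horbez for $\mathrm{Out}(F_N)$ with $N\ge 3$ \cite{GH}. Our starting point is the theorem of Hensel and Horbez \cite{HH}: the mapping class group $\Mod(V)$ of a handlebody $V$ of genus $g\ge 3$ is ME-superrigid. Their proof recognizes the Dehn twists about meridians, and then uses the description of the automorphisms of the disk graph by Korkmaz and Schleimer \cite{KS}.

We show that, in genus at least $6$, superrigidity holds for a large class of subgroups of $\Mod(V)$, many of which contain no Dehn twist at all. A \emph{domain} of $\Sigma=\partial V$ is a compact subsurface with connected boundary and genus between $1$ and $g-1$. It is \emph{meridional} if its boundary bounds a disk in $V$.

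\begin{theointro}\label{ti:normal}
Let $V$ be a handlebody of genus $g\ge 6$. Every normal subgroup of $\Mod(V)$ that contains a nontrivial element supported on a meridional domain of genus less than $g/2$ is ME-superrigid.
\end{theointro}

Normality can be replaced by a hypothesis that passes to overgroups. We write $\Mod^\pm(V)$ when orientation-reversing classes are allowed.

\begin{theointro}\label{ti:general}
Let $V$ be a handlebody of genus $g\ge 6$, let $\Gamma\le\Mod^\pm(V)$ and let $h\ge 1$. Assume one of the following.
\begin{enumerate}[(1)]
\item $h<g/2$, and every meridional domain of genus $h$ supports an element of $\Gamma$ that is pseudo-Anosov on it.
\item $h+1<g/2$, and every meridional domain of genus $h$ supports a nontrivial element of $\Gamma$.
\end{enumerate}
Then $\Gamma$ is ME-superrigid.
\end{theointro}

The bound in Theorem~\ref{ti:normal} and in Theorem~\ref{ti:general}(1) cannot be improved. This follows from work of Clay, Mangahas and Margalit \cite{CMM}.

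\begin{theointro}\label{ti:sharp}
Let $V$ be a handlebody of genus $g\ge 6$. There is a normal subgroup $\Gamma$ of $\Mod(V)$ that is not ME-superrigid, such that every meridional domain of genus $\lceil g/2\rceil$ supports an element of $\Gamma$ that is pseudo-Anosov on it.
\end{theointro}

The proofs apply equally well to the surface.

\begin{theointro}\label{ti:surface}
Theorems~\ref{ti:normal}, \ref{ti:general} and~\ref{ti:sharp} hold with $V$ replaced by $\Sigma$, and meridional domains replaced by arbitrary domains.
\end{theointro}

The model for these statements is a theorem of Brendle and Margalit \cite{BM}. They showed that a normal subgroup of $\Mod(\Sigma)$ containing a nontrivial element whose support lies, non-peripherally, in a domain of genus less than $g/3$ has abstract commensurator $\Mod^\pm(\Sigma)$. Our results concern measure equivalence and reach the bound $g/2$. They do not contain theirs: we prove that the commensurator is countable, but we do not identify it. We also prove nothing in genus at most $5$, so the theorem of \cite{HH} is recovered only for $g\ge 6$.

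\paragraph*{Consequences.} The \emph{twist group} is the subgroup of $\Mod(V)$ generated by the twists about meridians. The \emph{handlebody Torelli group} is the kernel of the action of $\Mod(V)$ on $H_1(\Sigma;\mathbb{Z})$.

\begin{corintro}\label{ci:examples}
Let $V$ have genus $g\ge 6$. The following groups are ME-superrigid, as is every subgroup of $\Mod^\pm(V)$ that contains one of them:
\begin{enumerate}[(1)]
\item the intersection of $\Mod(V)$ with any term of the Johnson filtration;
\item any term of the lower central or derived series of the twist group, or of the handlebody Torelli group;
\item for any $n\ge 1$, the group generated by the $n$-th powers of the twists about separating meridians.
\end{enumerate}
\end{corintro}

\begin{corintro}\label{ci:oe}
Let $\Gamma$ satisfy the hypotheses of Theorem~\ref{ti:normal} or~\ref{ti:general}, or of their versions for $\Sigma$. If a free ergodic probability measure-preserving action of $\Gamma$ is stably orbit equivalent to such an action of a countable group, then the two actions are virtually conjugate.
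\end{corintro}

\paragraph*{Proof strategy.} By an argument of Furman \cite{Fur}, it is enough to understand the couplings of $\Gamma$ with itself. In \cite{Kid,CK,HH}, a self-coupling yields automorphisms of a graph of curves, and these are then shown to come from homeomorphisms. We have no usable description of such a graph, because we know almost nothing about the elements of $\Gamma$. We replace this scheme by two softer steps.

First, we attach to an arbitrary subgroup $\Gamma$ of the level $3$ mapping class group a countable family $\fA$ of subgroups. Almost every point of a self-coupling determines a permutation of $\fA$ that preserves inclusion and commutation. This step rests on Kida's structure theory for subgroupoids. The use of maximal subgroupoids that look like products comes from \cite{Kid,GH,HH}.

Second, we show that such a permutation is determined, on the members of $\fA$ that matter, by finitely many of its values. We never classify the members of $\fA$. We only use that $\fA$ contains the groups $\Gamma_W$ of elements supported on suitable domains $W$, and that $\Gamma_W$ is the centralizer of the groups $\Gamma_{W_i}$ whenever the $W_i$ fill the complement of $W$. The key fact is then topological (Proposition~\ref{prop:finite}): if $h<g/2$, all meridional domains of genus $h$ are obtained from finitely many of them by repeatedly taking the complement of a filled subsurface. This operation is a variant of the rigid expansions of Aramayona and Leininger \cite{AL}, see also \cite{Her}. To prove the fact, we collapse handles to points and run an induction on embedded trees.

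\section{Handlebody and mapping class group facts}

Throughout the paper, $V$ is a handlebody of genus $g\ge 6$, and $\Sigma=\partial V$.

\subsection{Mapping class group background}

Curves are simple, closed and essential. Curves and subsurfaces are considered up to isotopy. Two curves \emph{cross} if their geometric intersection number is positive. A curve \emph{meets} a subsurface $S$ if it crosses $\partial S$ or is a non-peripheral curve of $S$. A family of curves (resp.\ subsurfaces) \emph{fills} $S$ if every non-peripheral curve of $S$ crosses (resp.\ meets) one of them. In $\Mod(S)$, isotopies may move $\partial S$. A subgroup of $\Mod(S)$ is \emph{non-elementary} if it contains two independent pseudo-Anosov elements.

Let $\Mod_3$ be the kernel of the action of $\Mod(\Sigma)$ on $H_1(\Sigma;\mathbb{Z}/3)$. We use the following facts from \cite{Iva,MP}.
\begin{enumerate}[(M1)]
\item If a nonzero power of $f\in\Mod_3$ preserves a multicurve $X$, then $f$ fixes each curve of $X$ and preserves each component $S$ of $\Sigma\setminus X$. The element induced in $\Mod(S)$ is trivial or has infinite order. It is trivial if $f$ fixes a family of curves of $S$ that fills $S$. If it is trivial for every $S$, then $f$ is a multitwist about $X$. Two elements of $\Mod_3$ that fix $X$ commute if, on each $S$, one of the two acts trivially.
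\item A subgroup $K\le\Mod_3$ is abelian or contains a nonabelian free group. It has a canonical reduction multicurve, which is preserved by its normalizer, and $K$ moves every curve crossing this multicurve. On each complementary component, $K$ acts trivially, or as a cyclic group of pseudo-Anosov elements, or non-elementarily.
\item An infinite normal subgroup of a non-elementary subgroup of $\Mod(S)$ is non-elementary. A non-elementary subgroup has finite centralizer. An infinite order element that commutes with a pseudo-Anosov element is pseudo-Anosov.
\end{enumerate}

\subsection{Domains and rich subgroups}

We treat the handlebody and the surface together. Let $G$ be either $\Mod^\pm(V)$ or $\Mod^\pm(\Sigma)$, and let $G^+$ be its orientation-preserving subgroup. In the first case, a domain is \emph{admissible} if it is meridional. In the second case, every domain is admissible. We write $W^c$ for the domain complementary to $W$.

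The group $G^+$ acts transitively on the admissible domains of a given genus. If $U$ is admissible of genus at least $2$, the elements of $G^+$ supported on $U$ act non-elementarily on $U$ (see \cite[Section~1.2]{HH} for the handlebody). It follows that, for $1\le h<\mathrm{genus}(U)$, the boundaries of the admissible domains of genus $h$ in $U$ fill $U$. Likewise, the boundaries of all admissible domains of genus $h$ fill $\Sigma$.

For $\Gamma\le G$, let $\Gamma^0=\Gamma\cap\Mod_3$. Let $\Gamma_W$ be the group of elements of $\Gamma$ supported on the domain $W$. It is torsion-free.

\begin{de}
Let $2\le h<g/2$. A subgroup $\Gamma\le G$ is \emph{$h$-rich} if every admissible domain $W$ of genus $h$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $\Gamma_W$ contains an element that is pseudo-Anosov on $W$.
\item $\Gamma$ contains a nontrivial power of the twist $T_{\partial W}$, and every element of $\Gamma^0$ that preserves $W$ acts trivially on $W$.
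\end{enumerate}
We say that $\Gamma$ is \emph{rich} if it is $h$-rich for some $h$.
\end{de}

If $\Gamma$ is $h$-rich, so is $\Gamma^0$.

\begin{lemma}\label{lem:rich}
The groups in Theorems~\ref{ti:normal} and~\ref{ti:general}, and in their versions for $\Sigma$, are rich.
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by $\Gamma^0$.

Let $\Gamma$ be normal in $G^+$, with $\Gamma_W\neq 1$ for some admissible $W$ of genus $h<g/2$. Since $2<g/2$, we can enlarge $W$ and assume $h\ge 2$. By transitivity, $\Gamma_W\neq1$ for every admissible $W$ of genus $h$. If $\Gamma_W$ acts nontrivially on $W$, then (a) holds by (M3). Otherwise $\Gamma_W$ consists of powers of $T_{\partial W}$. Let $f\in\Gamma$ preserve $W$. For every $k\in G^+$ supported on $W$, the commutator $[f,k]$ lies in $\Gamma_W$, so it acts trivially on $W$. Thus the restriction of $f$ to $W$ centralizes a non-elementary group. It is trivial by (M3) and (M1), and (b) holds.

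Now assume that $\Gamma_W\ne 1$ for every admissible $W$ of genus $h$. We claim that (a) holds for every admissible $U$ of genus $h+1$. Let $c$ be a non-peripheral curve of $U$. Applying a large power of a pseudo-Anosov element of $U$, we find an admissible $W\subset U$ of genus $h$ with $\partial W$ at distance at least $3$ from $c$ in the curve graph of $U$. Then $c$ crosses every curve of $W$, including $\partial W$. So it crosses the canonical reduction multicurve of $\Gamma_W$, and is moved by $\Gamma_W\le\Gamma_U$. The claim follows from (M2). This settles Case~(2) of Theorem~\ref{ti:general}, and Case~(1) when $h=1$. Case~(1) with $h\ge2$ is immediate.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $\Gamma\le G\cap\Mod_3$ be $h$-rich, and let $W$ be an admissible domain of genus at least $h$.
\begin{enumerate}[(1)]
\item If $W$ has genus greater than $h$, then $\Gamma_W$ acts non-elementarily on $W$.
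\item $\Gamma_W$ moves every curve that crosses $\partial W$. An element of $\Gamma$ that centralizes $\Gamma_W$ fixes $\partial W$, and is trivial or pseudo-Anosov on $W$.
\item Let $W_i\subsetneq W^c$ be admissible domains of genus at least $h$ that fill $W^c$. Then $\Gamma_W$ is the centralizer in $\Gamma$ of $\bigcup_i\Gamma_{W_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ has genus $h$, then (2) is clear in both cases (a) and (b). Suppose that $W$ has larger genus. Every curve that meets $W$ crosses the boundary of an admissible domain $W'\subset W$ of genus $h$, so it is moved by $\Gamma_{W'}\le\Gamma_W$. Moreover $\Gamma_{W'}$ acts nontrivially on $W$ and fixes $\partial W'$. By (M2) this gives (1), and (2) follows.

For (3), the group $\Gamma_W$ clearly commutes with every $\Gamma_{W_i}$. Conversely, let $f$ centralize all of them. By (2), $f$ fixes every $\partial W_i$, and is trivial or pseudo-Anosov on each $W_i$. Suppose that it is pseudo-Anosov on $W_i$. The curve $\partial W_i$ is non-peripheral in $W^c$, so it meets some $W_j$. As $f$ fixes this curve, it acts trivially on $W_j$. Then $f$ fixes a curve of $W_j$ that crosses $\partial W_i$, which is impossible. So $f$ is trivial on every $W_i$, hence on $W^c$.
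\end{proof}

\subsection{Disks and trees in a marked surface}

In this subsection, $h\ge 2$ and $F$ is a closed oriented surface with $p\ge h+2$ marked points. An \emph{$h$-disk} is an embedded disk containing exactly $h$ marked points, all in its interior, up to isotopy relative to the marked points. A \emph{tree} is a finite embedded tree $\Phi\subset F$ whose leaves are exactly the marked points. For a set $T$ of at least two marked points, let $\Phi[T]$ be a regular neighborhood of the smallest subtree containing $T$. It is a $|T|$-disk. Every $h$-disk is of the form $\Phi[T]$.

\begin{de}
Let $\cald$ be a collection of $h$-disks. A tree $\Phi$ is \emph{known} if $\Phi[T]\in\cald$ whenever $|T|=h$. It is \emph{known away from} a marked point $x$ if this holds whenever $|T|=h$ and $x\notin T$. We say that $\cald$ is \emph{closed} if every tree that is known away from two distinct marked points is known.
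\end{de}

Let $\Theta\subset F$ be an embedded graph whose vertices are the marked points and whose complement is an open disk. Cutting along $\Theta$ gives a polygon $\Pi$, whose corners correspond to marked points. Let $\Phi$ be a tree transverse to $\Theta$, and let $L(\Phi)$ be the number of its intersection points with the interiors of the edges of $\Theta$.

Cutting $\Phi$ at these points gives $L(\Phi)+1$ disjoint trees in $\Pi$, called \emph{pieces}. Each leaf of a piece lies on $\partial\Pi$, and is either a corner or an interior point of a side. In the second case we call it an \emph{exit}. A piece is \emph{terminal} if it has exactly one exit. The pieces are the vertices of an abstract tree with $L(\Phi)$ edges. So if $L(\Phi)\ge 2$, there are at least two terminal pieces and at least one non-terminal piece.

When $L(\Phi)\ge 1$, a \emph{rooting} of $\Phi$ is a choice of a piece $R$, the root, and of an exit $o$ of $R$. For a piece $Q\ne R$, let $I(Q)$ be the smallest closed interval of $\partial\Pi\setminus\{o\}$ that contains the leaves of $Q$. The \emph{weight} of the rooted tree is the sum, over all $Q\neq R$, of the number of corners in $I(Q)$.

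\begin{lemma}\label{lem:descent}
Let $\Phi$ be a rooted tree, and let $Q\ne R$ be a terminal piece. There are a marked point $x$ on $Q$ and a tree $\Phi'$, with $\Phi'[T]=\Phi[T]$ whenever $x\notin T$, such that one of the following holds.
\begin{enumerate}[(1)]
\item $L(\Phi')<L(\Phi)$.
\item $\Phi'$ has the same exits as $\Phi$, grouped into pieces in the same way. Its root is $R$, possibly with one more branch, and its weight is smaller.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Q$ has only one exit, one of the two endpoints of $I(Q)$ is a corner. Let $x$ be the corresponding marked point. Delete from $\Phi$ the arc joining $x$ to the nearest branch point. We obtain $\Phi'$ by attaching $x$ again, along an arc in $\Pi$.

Suppose that $x$ is the only marked point on $Q$. Then the deletion removes an intersection point with $\Theta$. Join $x$ to the remaining tree by any arc in $\Pi$ that stops when it first reaches this tree. Then (1) holds.

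Otherwise the deleted arc lies in $Q$, and $I(Q)$ loses the corner $x$. Consider the component of $\Pi\setminus Q$ that contains $o$. It contains a unique component $E$ of $\Pi\setminus\Phi$ adjacent to $Q$, and the corner $x$ lies on the boundary of $E$. Either $R$ borders $E$, or some piece that borders $E$ separates $E$ from $R$. In the first case let $Q'=R$. In the second let $Q'$ be this piece, so that $I(Q)\subset I(Q')$. Attach $x$ to $Q'$ by an arc in $E$. Among the pieces other than the root, only $Q$ has had its interval changed, so (2) holds.
\end{proof}

\begin{lemma}\label{lem:seeds}
If $\cald$ is closed and every tree with $L(\Phi)\le 1$ is known, then $\cald$ contains all $h$-disks. In particular, there is a finite set of $h$-disks such that any closed collection containing it contains all $h$-disks.
\end{lemma}

\begin{proof}
We show that every tree is known, by induction on $L(\Phi)$. When $L(\Phi)\ge2$, we choose a non-terminal root, and for fixed $L(\Phi)$ we argue by induction on the weight. Apply Lemma~\ref{lem:descent} to two distinct terminal pieces. This gives two distinct marked points, and two trees that are known by induction. So $\Phi$ is known away from each of the two points, and is therefore known.

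For the last assertion, note that when $L(\Phi)\le1$ the disks $\Phi[T]$ depend only on the corners and sides at which the pieces end. There are finitely many possibilities.
\end{proof}

\begin{lemma}\label{lem:two}
Let $N_1,N_2\subset F$ be disjoint compact subsurfaces with connected boundary (disks are allowed), each containing exactly one marked point. Assume that $\cald$ is closed, and contains every $h$-disk that is disjoint from $N_1$ or disjoint from $N_2$. Then $\cald$ contains all $h$-disks.
\end{lemma}

\begin{proof}
Let $x_i$ be the marked point of $N_i$. Write $N_i$ as a regular neighborhood of a possibly trivial bouquet $\Theta_i$ of loops based at $x_i$. Extend $\Theta_1\cup\Theta_2$ to a graph $\Theta$ as above. If a tree $\Phi$ crosses no loop of $\Theta_i$, then $\Phi[T]$ can be isotoped off $N_i$ whenever $x_i\notin T$. So $\Phi$ is known away from $x_i$. In particular, trees with $L(\Phi)=0$ are known.

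Let $L(\Phi)=1$. By symmetry, assume that $\Phi$ crosses no loop of $\Theta_2$, so that it is known away from $x_2$. Take as root the piece containing $x_2$, and apply Lemma~\ref{lem:descent} to the other piece. We get a point $x\ne x_2$ and a tree $\Phi'$. Either $L(\Phi')=0$, or $\Phi'$ crosses the same edge as $\Phi$, has $x_2$ on its root, and has smaller weight. By induction on the weight, $\Phi'$ is known. So $\Phi$ is known away from $x$, hence known. Lemma~\ref{lem:seeds} concludes the proof.
\end{proof}

\subsection{A finite set of domains that determines all others}

Fix $h$ with $2\le h<g/2$. Since $g\ge 6$, we have
\[ g-h-1\ge h\qquad\text{and}\qquad g-2\ge h+2. \]

\begin{de}
A collection $\calk$ of admissible domains of genus $h$ or $g-h-1$ is \emph{saturated} if the following holds. Whenever $W$ is admissible of genus $h$ or $g-h-1$, and the members of $\calk$ properly contained in $W^c$ fill $W^c$, we have $W\in\calk$.
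\end{de}

\begin{prop}\label{prop:finite}
There is a finite set $\caly$ of admissible domains of genus $h$ such that every saturated collection containing $\caly$ contains all admissible domains of genus $h$.
\end{prop}

A \emph{handle} is an admissible domain of genus one. Given a set $P$ of pairwise disjoint handles, let $\Sigma_P$ be the closed surface obtained by collapsing each of them to a marked point. For $1\le k\le g-1$, the preimage of a $k$-disk of $\Sigma_P$ is a domain of genus $k$, which we call a \emph{$P$-domain}. It is admissible, because a curve that cobounds a planar surface with meridians is a meridian. We identify disks with their preimages.

\begin{lemma}\label{lem:closed}
Let $\calk$ be saturated, and let $|P|=g-2$. Then the $h$-disks of $\Sigma_P$ that belong to $\calk$ form a closed collection.
\end{lemma}

\begin{proof}
We first observe that two domains $W_1,W_2$ contained in a domain $U$ fill $U$ provided
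\[ H_1(W_1)+H_1(W_2)=H_1(U)\qquad\text{and}\qquad H_1(W_1)\cap H_1(W_2)\neq 0. \]
Indeed, a non-peripheral curve of $U$ that meets neither domain is null-homologous, so it splits $U$ into two parts of positive genus. The first condition prevents $W_1$ and $W_2$ from lying in the same part. The second prevents them from lying in different parts.

Let $\Phi$ be known away from $x$ and away from $y\ne x$. Let $T$ be a set of $h$ marked points containing both $x$ and $y$. We must show that $\Phi[T]\in\calk$. Since $|P|\ge h+2$, there are two distinct marked points $u,v\notin T$. Put $U_u=\Phi[T\cup\{u\}]$ and $U_v=\Phi[T\cup\{v\}]$.

The disks $\Phi[(T\cup\{u\})\setminus\{x\}]$ and $\Phi[(T\cup\{u\})\setminus\{y\}]$ belong to $\calk$. They share the handle $u$, and together they contain all handles of $U_u$. By the observation, they fill $U_u$. Hence $U_u^c$, which has genus $g-h-1$, belongs to $\calk$. Likewise $U_v^c\in\calk$.

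The domains $U_u^c$ and $U_v^c$ lie in $\Phi[T]^c$. Their homology groups are the orthogonal complements, in $H_1(\Phi[T]^c)$, of those of the handles $u$ and $v$. These complements generate $H_1(\Phi[T]^c)$, and their intersection has rank $2(g-h-2)>0$. So $U_u^c$ and $U_v^c$ fill $\Phi[T]^c$, and $\Phi[T]\in\calk$.
\end{proof}

Fix a saturated collection $\calk$. A \emph{system} is a set $P$ of $g-1$ pairwise disjoint handles. It is \emph{good} if, for every $B\in P$, all $(P\setminus\{B\})$-domains of genus $h$ belong to $\calk$. Two systems $P$ and $P'=(P\setminus\{A\})\cup\{A'\}$ are \emph{adjacent} if $A$ and $A'$ lie in a common domain $D$ of genus two that is disjoint from the handles of $P\setminus\{A\}$. The handles $A$ and $A'$ may intersect.

\begin{lemma}\label{lem:transfer}
A system adjacent to a good system is good.
\end{lemma}

\begin{proof}
Let $P,P',A,A',D$ be as above, with $P$ good, and put $P_1=P\setminus\{A\}$. All $P_1$-domains of genus $h$ belong to $\calk$.

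We first show that every $P'$-domain $W$ of genus $h$ belongs to $\calk$. If $W$ does not contain $A'$, it is a $P_1$-domain. Otherwise $W^c$ contains $(g-2)-(h-1)\ge h$ handles of $P_1$. It suffices to check that the $P_1$-domains of genus $h$ contained in $W^c$ fill $W^c$. Suppose that a non-peripheral curve $c$ of $W^c$ meets none of them. Each handle of $P_1$ in $W^c$ is properly contained in one of these domains. So $c$ is disjoint from these handles and is not the boundary of one. After the handles are collapsed, $c$ is therefore essential and non-peripheral in a surface with at least two marked points. It then has essential intersection with some embedded arc joining two distinct marked points of this surface. This arc lies in an $h$-disk, which $c$ meets. This is a contradiction.

Now let $B\in P'$. If $B=A'$, then $P'\setminus\{B\}=P_1$ and there is nothing to prove. Let $B\in P_1$, and work in $F=\Sigma_{P'\setminus\{B\}}$. Let $N_1$ be the image of $D$. Its only marked point is $A'$. Let $N_2$ be a regular neighborhood of the union of $B$ with an arc to a marked point of $P_1\setminus\{B\}$, chosen disjoint from $N_1$.

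An $h$-disk disjoint from $N_1$ avoids $A$. It is thus a $(P\setminus\{B\})$-domain, and belongs to $\calk$ because $P$ is good. An $h$-disk disjoint from $N_2$ avoids $B$. It is thus a $P'$-domain, and belongs to $\calk$ by the previous step. By Lemmas~\ref{lem:closed} and~\ref{lem:two}, all $h$-disks of $F$ belong to $\calk$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\mathbb{F}$ be a standard set of $g$ pairwise disjoint handles, and let $P_0\subset\mathbb{F}$ be a system. Lemma~\ref{lem:seeds} provides a finite set of $h$-disks in each of the surfaces $\Sigma_{P_0\setminus\{B\}}$. Let $\caly$ be their union. If $\calk$ is saturated and contains $\caly$, then $P_0$ is good by Lemma~\ref{lem:closed}.

We connect $P_0$ to its translates by checking generators, as in \cite{Put}. The group $G^+$ is generated by elements of two kinds: those that permute the handles of $\mathbb{F}$, and those supported on a domain of genus two that contains two handles of $\mathbb{F}$ and avoids the others. For $\Mod(V)$ one can take Suzuki's generators \cite{Suz}, and for $\Mod(\Sigma)$ the Lickorish twists \cite{FM}.

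Any two systems contained in $\mathbb{F}$ are equal or adjacent. This deals with generators of the first kind. If $s$ is of the second kind, let $P\subset\mathbb{F}$ be a system that omits one of the two handles involved. Then in the sequence $P_0,P,sP,sP_0$, consecutive terms are equal or adjacent. As adjacency is $G^+$-invariant, every translate of $P_0$ is joined to $P_0$ by a chain of adjacent systems. By Lemma~\ref{lem:transfer}, all these translates are good. Since $G^+$ is transitive on admissible domains of genus $h$, all such domains belong to $\calk$.
\end{proof}

\section{Background on measured groupoids}

We refer to \cite[Section~2]{HH} for measured groupoids, and for the notions of amenability and normalization of subgroupoids. Both notions are intrinsic to the groupoid and pass to restrictions. Null sets are ignored throughout.

Let $\Gamma\le\Mod_3$ be infinite, and let $\Omega$ be a coupling of $\Gamma$ with itself. Let $\calg=(\Gamma\times\Gamma)\ltimes\Omega$, and let $\rho,\rho':\calg\to\Gamma$ be the two projections. They play symmetric roles. A subset $U\subseteq\Omega$ is \emph{small} if it has positive measure and lies in a fundamental domain for each factor. The space $\Omega$ is a countable union of small sets. A statement holds \emph{locally} if every small set contains a small set over which it holds. By exhaustion, it then holds on each part of a countable partition of $\Omega$.

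Over a small set $U$, the cocycle $\rho$ identifies $\calg_{|U}$ with a restriction of the groupoid of a finite measure-preserving action of $\Gamma$. In particular $\rho$ has trivial kernel over $U$. If $K\le\Gamma$ is amenable, then so is $\rho^{-1}(K)_{|U}$. If $K$ normalizes $L$, then $\rho^{-1}(K)$ normalizes $\rho^{-1}(L)$.

An element \emph{occurs over $U$} if it is the value of $\rho$ on a non-null set of arrows of $\calg_{|U}$. Since the measure is finite and invariant, we have the following recurrence property.
\begin{enumerate}
\item[(R)] For every $K\le\Gamma$, the elements of $K$ that occur over $U$ generate a finite-index subgroup of $K$. In particular, every element has a nonzero power that occurs over $U$.
\end{enumerate}
Call $L\le\Gamma$ \emph{root-closed} if $\gamma^n\in L$ implies $\gamma\in L$, for $\gamma\in\Gamma$ and $n\ne0$. By (R), if $L$ is root-closed and $\rho^{-1}(K)_{|U}\subseteq\rho^{-1}(L)_{|U}$, then $K\le L$.

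For a subsurface $S$, let $\partial_2\calc(S)$ be the space of nonempty sets of at most two points in the boundary of its curve graph. Let $\calh$ be a subgroupoid of $\calg$ over a small set. The following results are due to Kida \cite[Chapter~4]{Kid-memoir}, \cite[Section~3]{Kid}, the last one following Adams \cite{Ada}. See also \cite[Sections~3.1--3.3]{HH}.
\begin{enumerate}[(K1)]
\item Locally, $\calh$ has a \emph{canonical reduction multicurve} $X$ with respect to $\rho$. It is possibly empty, and is fixed by $\rho(\calh)$. Each component $S$ of $\Sigma\setminus X$ is either \emph{trivial}, meaning that $\rho(\calh)$ acts trivially on $S$, or \emph{irreducible}, meaning that no restriction of $\calh$ fixes a curve that meets $S$. An irreducible component is of one of two types. In type \emph{IA}, there is a canonical $\calh$-equivariant map to $\partial_2\calc(S)$. In type \emph{IN}, no restriction of $\calh$ has an equivariant map to $\partial_2\calc(S)$. These data are unchanged under restriction. If $\calh=\rho^{-1}(K)$, then $X$ is the canonical reduction multicurve of $K$.
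\item A subgroupoid that normalizes $\calh$ fixes $X$, and the canonical maps of the IA components are equivariant under it. If $\calh$ is amenable, it has no IN component.
\item Suppose that $\rho(\calh)$ fixes a multicurve, and let $S_1,\dots,S_r$ be some of its complementary components. Assume that, for each $j$, either $\rho(\calh)$ acts trivially on $S_j$ or there is an $\calh$-equivariant map to $\partial_2\calc(S_j)$. If the induced cocycle $\calh\to\prod_j\Mod(S_j)$ has trivial kernel, then $\calh$ is amenable.
\item Let $E\le\Gamma$ be a nonabelian free group, and let $U$ be small. Then $\rho^{-1}(E)_{|U}$ is nonamenable, and each of its normal amenable subgroupoids is locally trivial.
\end{enumerate}

\begin{lemma}\label{lem:IN}
Let $\cala$ and $\caln$ be subgroupoids that normalize each other, with $\cala$ amenable. Let $S$ be an IN component of $\caln$. Then locally $\rho(\cala)$ acts trivially on $S$.
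\end{lemma}

\begin{proof}
By (K2), $\cala$ fixes $\partial S$, and $\caln$ fixes the canonical reduction multicurve of $\cala$. So no curve of this multicurve meets $S$, and $S$ lies in one of its complementary components $S'$. If $S'$ is trivial for $\cala$, we are done. Otherwise it is IA. As $\cala$ fixes $\partial S$, we then have $S=S'$. By (K2), $\caln$ has an equivariant map to $\partial_2\calc(S)$, which is a contradiction.
\end{proof}

\section{Measure equivalence rigidity of rich subgroups}

By Lemma~\ref{lem:rich}, the next theorem implies Theorems~\ref{ti:normal} and~\ref{ti:general}, and their versions for $\Sigma$.

\begin{theo}\label{theo:main}
Every rich subgroup of $G$ is ME-superrigid.
\end{theo}

Let $\Comm(\Gamma)$ be the abstract commensurator of $\Gamma$, and let $\Ad:\Gamma\to\Comm(\Gamma)$ be given by conjugation. We derive Theorem~\ref{theo:main} from the following statement.

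\begin{theo}\label{theo:coupling}
Let $\Gamma\le G$ be rich. Then $\Comm(\Gamma)$ is countable. For every coupling $\Omega$ of $\Gamma$ with itself, there is a Borel map $\theta:\Omega\to\Comm(\Gamma)$ such that
\[ \theta((\gamma,\gamma')\omega)=\Ad(\gamma')\,\theta(\omega)\,\Ad(\gamma)^{-1} \]
for all $\gamma,\gamma'\in\Gamma$ and almost every $\omega$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main} from Theorem~\ref{theo:coupling}]
Let $\Gamma$ be $h$-rich. Suppose that an element of $\Gamma^0$ centralizes a finite-index subgroup of $\Gamma^0$. This subgroup is still $h$-rich, so the element fixes the boundary of every admissible domain of genus $h$, and is trivial. Hence $\Ad$ has finite kernel. It also follows that every nontrivial element of $\Comm(\Gamma)$ has infinitely many conjugates under $\Ad(\Gamma)$, see \cite[Lemma~3.8]{Kid-amalgam}.

Together with Theorem~\ref{theo:coupling}, these are the hypotheses of Furman's representation theorem, as stated in \cite[Theorem~3.5]{Kid-amalgam}. For every coupling $\Omega$ of $\Gamma$ with a countable group $\Lambda$, it provides a homomorphism $\pi:\Lambda\to\Comm(\Gamma)$ with finite kernel, and a $(\Gamma\times\Lambda)$-equivariant Borel map $\Omega\to\Comm(\Gamma)$. Here $\Gamma$ and $\Lambda$ act on $\Comm(\Gamma)$ by left and right multiplication.

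As $\Comm(\Gamma)$ is countable, some point has a fiber of positive measure. All fibers over its $(\Gamma\times\Lambda)$-orbit have that same measure. Both groups act on this orbit with finite stabilizers, and have fundamental domains of finite measure in $\Omega$. So the orbit is a finite union of $\Gamma$-orbits, and also of $\Lambda$-orbits. Therefore a conjugate of $\pi(\Lambda)$ is commensurable with $\Ad(\Gamma)$.
\end{proof}

\subsection{A countable family of subgroups}

In this subsection and the next, $\Gamma$ is an infinite subgroup of $\Mod_3$.

\begin{de}
Let $\fP$ be the set of subgroups $\Stab_\Gamma(X)$, with $X$ a nonempty multicurve, that have a nonamenable normal subgroup whose centralizer in $\Gamma$ is nontrivial. Let $\fA$ be the set of all intersections of nonempty finite families of maximal members of $\fP$. An \emph{automorphism} of $\fA$ is a bijection that preserves, in both directions, inclusion and the relation of commuting elementwise.
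\end{de}

The set $\fA$ is countable, and $\Gamma$ acts on it by automorphisms through conjugation. By (M1), every member of $\fP$ or $\fA$ is the pointwise stabilizer of a set of curves, and is root-closed.

\begin{lemma}\label{lem:member}
Let $\Gamma\le G\cap\Mod_3$ be $h$-rich, and let $W$ be admissible of genus $h$ or $g-h-1$. Then $\Gamma_W\in\fA$.
\end{lemma}

\begin{proof}
The domain $W^c$ has genus greater than $h$. So it is filled by the boundaries of finitely many admissible domains of genus $h$, and $\Gamma_W$ is the intersection of the stabilizers of these curves. It thus suffices to prove that $H=\Stab_\Gamma(c)$ is a maximal member of $\fP$ whenever $c=\partial W$ with $W$ admissible of genus $h$.

The subgroup $\Gamma_{W^c}$ is normal in $H$, is nonamenable by Lemma~\ref{lem:centralizer}, and commutes with $\Gamma_W\ne1$. So $H\in\fP$. Let $H\le H_1=\Stab_\Gamma(X)\in\fP$. Let $N$ be a nonamenable normal subgroup of $H_1$, centralized by some $a\ne 1$. If $W$ satisfies (a), then $H$ fixes no curve other than $c$, so $X=c$ and $H_1=H$.

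Assume that $W$ satisfies (b). Since $\Gamma_{W^c}\le H_1$, the domain $W^c$ lies in a complementary component $S$ of the canonical reduction multicurve of $H_1$, and $H_1$ acts non-elementarily on $S$. If $S=W^c$, then $H_1$ fixes $c$ and $H_1=H$.

Otherwise $c$ is non-peripheral in $S$. An element of $\Gamma$ that acts trivially on $S$ is supported on $W$. By (b) it is a power of $T_c$, and is therefore trivial. So $N$ acts faithfully on $S$, and non-elementarily by (M3). Thus $S$ is also a complementary component of the canonical reduction multicurve of $N$. The element $a$ then preserves $S$, and acts trivially on it by (M3) and (M1). This contradicts $a\neq1$.
\end{proof}

\begin{prop}\label{prop:determined}
Let $\Gamma\le G\cap\Mod_3$ be $h$-rich, and let $\calw\subseteq\fA$ be the set of the groups $\Gamma_W$ with $W$ admissible of genus $h$. Then $\calw$ is $\Gamma$-invariant, and $\Gamma$ acts faithfully on it. There is a finite subset $\calw_0\subseteq\calw$ such that any two automorphisms of $\fA$ that agree on $\calw_0$ agree on $\calw$.
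\end{prop}

\begin{proof}
We have $\gamma\Gamma_W\gamma^{-1}=\Gamma_{\gamma W}$. By Lemma~\ref{lem:centralizer}, $\partial W$ belongs to the canonical reduction multicurve of $\Gamma_W$. So an element that normalizes every member of $\calw$ fixes a filling family of curves, and is trivial.

Let $\calw_0=\{\Gamma_W:W\in\caly\}$, with $\caly$ given by Proposition~\ref{prop:finite}. It suffices to show that an automorphism $\varphi$ fixing $\calw_0$ pointwise fixes $\calw$ pointwise. Let $\calk$ be the collection of admissible domains $W$ of genus $h$ or $g-h-1$ such that $\varphi(\Gamma_W)=\Gamma_W$.

Let $W$ be admissible of one of these genera, and suppose that $W^c$ is filled by members $W_i\subsetneq W^c$ of $\calk$. By Lemmas~\ref{lem:centralizer}(3) and~\ref{lem:member}, $\Gamma_W$ is the largest member of $\fA$ that commutes with all the $\Gamma_{W_i}$. It is therefore fixed by $\varphi$. So $\calk$ is saturated, and Proposition~\ref{prop:finite} applies.
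\end{proof}

\subsection{Invariance under self-couplings}

Let $\Omega$ be a coupling of $\Gamma$ with itself, and let $\calg,\rho,\rho'$ be as in Section~2. No richness assumption is needed here.

\begin{lemma}\label{lem:contained}
Let $H\in\fP$. Locally, there is $H'\in\fP$ such that $\rho^{-1}(H)\subseteq\rho'^{-1}(H')$.
\end{lemma}

\begin{proof}
We work over a small set, which we shrink as needed. Let $N$ be a nonamenable normal subgroup of $H$, centralized by $a\ne1$. Put $\caln=\rho^{-1}(N)$ and $\cala=\rho^{-1}(\langle a\rangle)$. Let $X$ be the canonical reduction multicurve of $\caln$ with respect to $\rho'$, and let $H'=\Stab_\Gamma(X)$. Both $\rho^{-1}(H)$ and $\cala$ normalize $\caln$, so they are contained in $\rho'^{-1}(H')$ by (K2). It remains to show that $H'\in\fP$.

Let $S_1,\dots,S_r$ be the components of $\Sigma\setminus X$ that are not IN for $\caln$. Let $N'$ be the kernel of $H'\to\prod_j\Mod(S_j)$. We claim that $N'$ is nonamenable. Suppose otherwise, and let $E\le N$ be a nonabelian free group. The kernel of the cocycle $\rho^{-1}(E)\to\prod_j\Mod(S_j)$ induced by $\rho'$ lies in $\rho'^{-1}(N')$. So it is a normal amenable subgroupoid of $\rho^{-1}(E)$, and by (K4) we may assume that it is trivial. Each $S_j$ is trivial or IA for $\caln$, so $\rho^{-1}(E)$ is amenable by (K3). This contradicts (K4), and proves the claim.

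In particular $N'$ is not a group of multitwists, so $\caln$ has an IN component. By Lemma~\ref{lem:IN}, we may assume that $\rho'(\cala)$ acts trivially on every IN component. By (R), and because $\rho'$ has trivial kernel, $\rho'(\cala)$ contains an element $a'\neq 1$. It follows that $X$ is nonempty. Moreover $a'$ centralizes $N'$ by (M1). So $H'\in\fP$.
\end{proof}

\begin{prop}\label{prop:invariance}
For almost every $\omega\in\Omega$, there is an automorphism $\varphi_\omega$ of $\fA$, depending measurably on $\omega$, such that
\begin{equation}\label{eq:equiv}
\varphi_{(\gamma,\gamma')\omega}\circ\gamma=\gamma'\circ\varphi_\omega\qquad\text{for all }\gamma,\gamma'\in\Gamma.
\end{equation}
\end{prop}

\begin{proof}
Say that $K\in\fA$ \emph{corresponds} to $K'\in\fA$ over a small set $U$ if $\rho^{-1}(K)_{|U}=\rho'^{-1}(K')_{|U}$. As members of $\fA$ are root-closed, each of $K,K'$ determines the other, and the correspondence preserves inclusions.

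Let $H$ be maximal in $\fP$. Over a suitable small set, Lemma~\ref{lem:contained} gives $H'\in\fP$ with $\rho^{-1}(H)\subseteq\rho'^{-1}(H')$. Let $H'_1\in\fP$ be any member containing $H'$. Apply the lemma again, with $\rho$ and $\rho'$ exchanged. Locally there is $H_2\in\fP$ with
\[ \rho^{-1}(H)\subseteq\rho'^{-1}(H')\subseteq\rho'^{-1}(H'_1)\subseteq\rho^{-1}(H_2). \]
Then $H\le H_2$, so $H=H_2$ and all these inclusions are equalities. This shows that $H'$ is maximal, and that $H$ locally corresponds to $H'$.

Taking intersections, every $K\in\fA$ locally corresponds to some $K'\in\fA$. We set $\varphi_\omega(K)=K'$ for $\omega$ in the small set concerned. This is well defined almost everywhere. By symmetry, $\varphi_\omega$ is a bijection, and it preserves inclusion in both directions. Translation by $(\gamma,\gamma')$ conjugates $\rho$ by $\gamma$ and $\rho'$ by $\gamma'$, which gives \eqref{eq:equiv}.

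It remains to check commutation. Let $K,L\in\fA$ commute, and let them correspond to $K',L'$ over $U$. Then $\rho'^{-1}(L')$ normalizes $\rho'^{-1}(K')$ over $U$. By (K1), (K2), (R) and (M1), $L'$ fixes the canonical reduction multicurve of $K'$ and preserves each complementary component. It therefore preserves the set of all curves fixed by $K'$. As $K'$ is the pointwise stabilizer of this set, $L'$ normalizes $K'$. Likewise $K'$ normalizes $L'$.

The group $K'\cap L'$ corresponds to the abelian group $K\cap L$, so it is abelian by (K4) and (M2). For $k\in K'$ and $l\in L'$, the commutator subgroup of $\langle k,l\rangle$ lies in $K'\cap L'$. So $\langle k,l\rangle$ is solvable, hence abelian by (M2). Thus $K'$ and $L'$ commute. The converse follows by symmetry.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:coupling}]
We first assume that $\Gamma\le\Mod_3$. Let $\calw_0\subseteq\calw$ be as in Proposition~\ref{prop:determined}.

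\smallskip
\emph{The map $\theta$.} Since $\calw_0$ is finite and $\fA$ is countable, $\Omega$ is a countable union of small sets $U$ on which the restrictions of $\varphi_\omega$ and of $\varphi_\omega^{-1}$ to $\calw_0$ are constant. By Proposition~\ref{prop:determined}, their restrictions to $\calw$ are then constant too. Denote them by $\psi,\psi':\calw\to\fA$. Consider the subgroup
\[ \Delta=\{(\gamma,\gamma')\in\Gamma\times\Gamma\ :\ \psi\circ\gamma=\gamma'\circ\psi\ \text{ and }\ \psi'\circ\gamma'=\gamma\circ\psi'\ \text{ on }\calw\}. \]
The maps $\psi,\psi'$ are injective and $\Gamma$ acts faithfully on $\calw$. So both projections are injective on $\Delta$. By \eqref{eq:equiv}, $\Delta$ contains $(\rho(e),\rho'(e))$ for almost every arrow $e$ of $\calg_{|U}$. By (R), both projections of $\Delta$ have finite index. Thus $\Delta$ is the graph of an isomorphism $f_U$ between finite-index subgroups of $\Gamma$, and $\rho'=f_U\circ\rho$ over $U$.

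By (R), this last identity, over any small subset of $U$, determines the class of $f_U$ in $\Comm(\Gamma)$. So we can define $\theta(\omega)=[f_U]$ for $\omega\in U$. Over $(\gamma,\gamma')U$, the same identity holds with $\Ad(\gamma')\circ f_U\circ\Ad(\gamma)^{-1}$ in place of $f_U$. This is the required equivariance.

\smallskip
\emph{Countability of $\Comm(\Gamma)$.} Let $f:\Gamma_1\to\Gamma_2$ be an isomorphism between finite-index subgroups. The quotient of $\Gamma\times\Gamma$ by the graph of $f$, with the counting measure, is a self-coupling of $\Gamma$. Proposition~\ref{prop:invariance}, applied at the trivial coset, gives an automorphism $\varphi_f$ of $\fA$ such that $\varphi_f^{-1}\circ f(\gamma)=\gamma\circ\varphi_f^{-1}$ for all $\gamma\in\Gamma_1$.

Suppose that $\varphi_f^{-1}$ and $\varphi_{f'}^{-1}$ agree on $\calw_0$. Then they agree on $\calw$. So $f(\gamma)$ and $f'(\gamma)$ act in the same way on $\calw$ whenever both are defined, and are therefore equal. Hence $[f]$ is determined by a map $\calw_0\to\fA$, and there are countably many such maps.

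\smallskip
For a general rich subgroup $\Gamma$, apply the above to $\Gamma^0$. It has the same commensurator, and $\Omega$ is also a self-coupling of $\Gamma^0$. As $\Gamma^0$ is normal in $\Gamma$, translation by any $(\gamma,\gamma')\in\Gamma\times\Gamma$ preserves the groupoid $(\Gamma^0\times\Gamma^0)\ltimes\Omega$. The argument for equivariance therefore applies to all of $\Gamma\times\Gamma$.
\end{proof}

\section{Applications and optimality}

\subsection{Examples and orbit equivalence rigidity}

\begin{proof}[Proof of Corollary~\ref{ci:examples}]
Let $W$ be a meridional domain of genus two. Choose two crossing separating meridians inside $W$. Their twists generate a free group $E$ of rank two, which lies in the twist group and in the handlebody Torelli group. It acts faithfully on $W$, because it has trivial center.

Each group $\Gamma$ in the statement is normal in $\Mod(V)$. It contains a term of the lower central or derived series of $E$, or a power of one of the generators of $E$. So $\Gamma_W$ acts on $W$ as an infinite normal subgroup of a non-elementary group, and contains a pseudo-Anosov element of $W$ by (M3). Theorem~\ref{ti:general}(1) now applies with $h=2$ to $\Gamma$, and to every subgroup of $\Mod^\pm(V)$ that contains $\Gamma$.
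\end{proof}

\begin{proof}[Proof of Corollary~\ref{ci:oe}]
A stable orbit equivalence between actions of $\Gamma$ and $\Lambda$ gives an ergodic coupling of the two groups. In the proof of Theorem~\ref{theo:main}, we saw that this coupling maps equivariantly to a countable set, with fibers of finite measure. By \cite[Lemma~4.18]{Fur-survey}, the two actions are then virtually conjugate. This is the argument used in \cite{Kid-oe} and \cite{HH}.
\end{proof}

\subsection{Optimality of the bound}

We use two results on normal subgroups. The first is due to Dahmani, Guirardel and Osin \cite{DGO}, and the quantitative form below is in \cite{CMM}. Let $f$ be a pseudo-Anosov element of a subgroup of $\Mod(S)$, and let $t>0$. Then for suitable $n\ge1$, the normal closure of $f^n$ in this subgroup is free, and each of its nontrivial elements has translation length at least $t$ on the curve graph of $S$.

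The second is the windmill theorem of \cite{CMM}. Let a group act on a projection complex in the sense of \cite{BBF}, with projection distances $d_c$. There is a constant $t_0$ with the following property. Let $(R_c)$ be an equivariant family of subgroups of the vertex stabilizers, such that $d_c(c',rc')\ge t_0$ for all $c'\neq c$ and all nontrivial $r\in R_c$. Then the $R_c$ generate the free product of a subfamily.

\begin{proof}[Proof of Theorem~\ref{ti:sharp} and of its version for $\Sigma$]
Let $h=\lceil g/2\rceil$, and let $\calc$ be the set of boundaries of admissible domains of genus $h$. A curve $c\in\calc$ bounds one such domain if $g$ is odd, and two if $g$ is even. Because $2h\ge g$, every other curve of $\calc$ meets each of these domains. Define $d_c$ as the largest of the subsurface projection distances in these domains. By the Behrstock inequality and the finiteness of the set of large projections, these functions satisfy the axioms of \cite{BBF}. So $G^+$ acts on a projection complex with vertex set $\calc$.

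Fix an admissible $W$ of genus $h$, and an element $f\in G^+$ that is supported and pseudo-Anosov on $W$. Apply the first result, with $t$ large, to the image of $\Stab_{G^+}(W)$ in $\Mod(W)$. We get a free normal subgroup $\bar N$, which is nonabelian by (M3). Let $N$ be the group of elements of $G^+$ supported on $W$ whose image lies in $\bar N$. It is a central extension of $\bar N$, so $R_W=[N,N]$ maps isomorphically onto $[\bar N,\bar N]$. It is also normal in $\Stab_{G^+}(W)$.

Define $R_{W'}$ by conjugation for every admissible $W'$ of genus $h$. Let $R_c$ be the direct product of the one or two groups $R_{W'}$ with $\partial W'=c$. If $t$ is large enough, the windmill theorem applies. The $R_c$ then generate a normal subgroup $\Gamma$ of $G^+$, which is a free product of some of them. There are at least two factors, since $\Gamma$ fixes no curve of $\calc$. By construction, every admissible domain of genus $h$ supports an element of $\Gamma$ that is pseudo-Anosov on it.

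Write $\Gamma=A*B$, where $A$ and $B$ both surject onto $\mathbb{Z}/2$. The kernel of the resulting map $\Gamma\to\mathbb{Z}/2$ has the form $\mathbb{Z}*M$. Let $H$ be the integral Heisenberg group. By \cite{OW}, the groups $\mathbb{Z}$ and $H$ have orbit equivalent free actions. Hence $\mathbb{Z}*M$ is measure equivalent to $H*M$, see \cite{Gab}. Solvable subgroups of $\Mod(\Sigma)$ are virtually abelian by (M2), so $H*M$ is not virtually isomorphic to $\Gamma$.
\end{proof}

\end{document}
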